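\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\argmax}{\operatorname{argmax}}
\newcommand{\eps}{\varepsilon}

\title{A Simple Auction for Generalized Malleable Scheduling under $M^\natural$-Concave Processing Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Auction for Generalized Malleable Scheduling}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In generalized malleable scheduling, a job may run on several machines at once, at a speed that depends on the set of machines it receives. Fotakis, Matuschke, and Papadigenopoulos proved that the minimum makespan can be approximated within a constant factor when the speeds are $M^\natural$-concave. Their proof solves a configuration LP and combines three rounding procedures. We give a short, elementary proof based on one greedy auction. It uses no linear programming, produces a schedule directly, and achieves a factor of $6+\delta$ for any $\delta>0$. The same proof covers all monotone submodular speeds.
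\end{abstract}

\section{Introduction}

A task can often be finished sooner if several machines work on it together. The model of \emph{malleable} jobs, due to Du and Leung~\cite{DL89}, leaves this decision to the scheduler: each job is given a set of machines, which it occupies during one common, uninterrupted time interval. Constant-factor approximations for the makespan were found for identical machines by Turek, Wolf, and Yu~\cite{TWY92}, and for machines with unrelated scalar speeds by Fotakis, Matuschke, and Papadigenopoulos~\cite{FMP19}.

In \emph{generalized} malleable scheduling~\cite{FMP25}, the speed of a job is a set function of its machines. For submodular speeds, Fotakis et al.~\cite{FMP25} gave a logarithmic approximation. They also showed that an assignment of jobs to machine sets can be converted into a schedule whose makespan is at most $\frac{2e}{e-1}$ times the maximum machine load.

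The work closest to ours is their subsequent paper~\cite{FMP24}, which obtains a constant factor for \emph{$M^\natural$-concave} speeds. That algorithm solves a configuration LP and its dual by the ellipsoid method, extracts a weighted matroid for each job, and divides the jobs into three classes. The classes are handled by the rounding of Lenstra, Shmoys, and Tardos~\cite{LST90}, by the integrality of a welfare LP, and by splitting configurations and intersecting two polymatroids, respectively. The result is a $193$-approximation for the load, to which the conversion of~\cite{FMP25} is then applied. The authors ask whether a constant factor is possible for submodular speeds. A related rounding tool for submodular allocation, based on cancelling cycles under the multilinear extension, was recently given by Chekuri et al.~\cite{CKMV25}.

In this work, we replace the LP, the three rounding procedures, and the conversion by one auction. A job that is too slow bids for the machine with the best marginal speed per price. Each bid raises the price of the machine, and a bid expires once the price has grown by a further factor of $1+\eps$. The expiry rule keeps the machines from being overloaded, and counting the price increases in two ways shows that the auction ends.

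\subsection{The Model and Main Results}

We are given a set $J$ of $n$ \emph{jobs} and a set $M$ of $m$ \emph{machines}. Job $j$ has a \emph{processing speed} function $g_j:2^M\to\mathbb{R}_{\ge0}$ with $g_j(\emptyset)=0$, and its \emph{processing time} on $S\subseteq M$ is $f_j(S):=1/g_j(S)$, where $1/0=\infty$. We assume that no $g_j$ is identically zero. The speeds are given by value oracles, and polynomial time refers to $n$, $m$, and the encoding length of the oracle values.

An \emph{assignment} $\mathbf{S}=(S_j)_{j\in J}$ gives each job a non-empty set of machines. Its \emph{load} is
\[
  L(\mathbf{S}):=\max_{i\in M}\sum_{j:\,i\in S_j}f_j(S_j).
\]
A \emph{schedule} also specifies starting times $t_j\ge0$ such that the intervals $[t_j,t_j+f_j(S_j))$ of any two jobs with a common machine are disjoint. Its \emph{makespan} is $\max_{j}\,(t_j+f_j(S_j))$. The \textsc{Assignment} problem is to minimize the load, and the \textsc{Scheduling} problem is to minimize the makespan. We prove the main theorem of~\cite{FMP24} in the following sharper form.

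\begin{theorem}\label{thm:main}
For every $\delta>0$, both \textsc{Assignment} and \textsc{Scheduling} with $M^\natural$-concave processing speeds admit a deterministic polynomial-time $(6+\delta)$-approximation algorithm.
\end{theorem}

Let $L^*$ be the minimum load of an assignment. The load of a schedule never exceeds its makespan. It therefore suffices, for both problems, to find a schedule of makespan at most $(6+\delta)L^*$.

Theorem~\ref{thm:main} does not assume that speeds are monotone. We deduce it from the same guarantee for \emph{monotone submodular} speeds (Theorem~\ref{thm:submodular}), which also answers the question of~\cite{FMP24} in the monotone case. We are not aware of an earlier constant factor for that class.

\medskip\noindent{\bf Origins of the Techniques.}
Auctions in which displaced bidders bid again at higher prices go back to work on matching markets and the assignment problem~\cite{KC82,DGS86,Ber88}. Fu, Kleinberg, and Lavi~\cite{FKL12} studied ascending price processes for submodular bidders who never give up items voluntarily. Multiplicative prices, with their sum as a potential, are standard in online load balancing~\cite{AAFPW97} and fractional packing~\cite{GK07}. Our bidding rule is Wolsey's greedy rule for submodular cover~\cite{Wol82}. Accounting for a changing set by the marginal values at insertion is familiar from streaming algorithms~\cite{CK15}. The schedules we produce, in which only the first job on a machine may be shared with other machines, are the \emph{well-structured} schedules of~\cite{FMP19,FMP25}. Our contribution is the auction below and its analysis.

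\subsection{Submodularity and $M^\natural$-concavity}

For $g:2^M\to\mathbb{R}$ and $p\in\mathbb{R}^M$, write $g(i\mid S):=g(S\cup\{i\})-g(S)$ and $p(S):=\sum_{i\in S}p_i$. The \emph{surplus} of $S$ at prices $p$ is $g(S)-p(S)$, and a set of maximum surplus is \emph{demanded} at $p$. The function $g$ is
\begin{itemize}
\item \emph{monotone} if $g(A)\le g(B)$ whenever $A\subseteq B$;
\item \emph{submodular} if $g(i\mid A)\ge g(i\mid B)$ whenever $A\subseteq B$ and $i\notin B$;
\item \emph{$M^\natural$-concave} (or \emph{gross substitute}) if, whenever $p\le p'$ and $S$ is demanded at $p$, some set demanded at $p'$ contains $\{i\in S:p_i=p'_i\}$.
\end{itemize}
The only result we use without proof is the classical correctness of the greedy algorithm for demanded sets~\cite{DT95,PL17}. Start with $R=\emptyset$ and keep adding an element $i\notin R$ that maximizes $g(i\mid R)-p_i$, as long as this maximum is positive. If $g$ is $M^\natural$-concave, then the final set $R$ is demanded at $p$.

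\subsection{Organization of the Paper}

Section~\ref{sec:closure} passes from $M^\natural$-concave to monotone submodular functions. Section~\ref{sec:overview} describes the auction, states its three properties, and derives the theorems from them. Section~\ref{sec:analysis} proves these properties.

\section{The Monotone Closure}
\label{sec:closure}

A job can always leave some of its machines unused. This suggests replacing a speed function $g$ by its \emph{monotone closure} $\hat g(S):=\max_{R\subseteq S}g(R)$. The following lemma is our only use of $M^\natural$-concavity. It is standard (cf.~\cite{GS99,Mur03}), and we include a proof for completeness.

\begin{lemma}\label{lem:closure}
Let $g\ge0$ be $M^\natural$-concave with $g(\emptyset)=0$. Then $\hat g$ is monotone and submodular. Given $S\subseteq M$, a set $R\subseteq S$ with $g(R)=\hat g(S)$ can be found in polynomial time.
\end{lemma}

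\begin{proof}
Monotonicity is clear. Fix $K>\hat g(M)$. At non-negative prices, an element of price $K$ lies in no demanded set and is never picked by the greedy algorithm. So we find $R$ by running the greedy algorithm with price $0$ on $S$ and price $K$ elsewhere, that is, by ignoring the elements outside $S$.

Suppose that $\hat g$ is not submodular. Then $\hat g(i\mid A)<c<\hat g(i\mid B)$ for some $A\subseteq B$, $i\notin B$, and $c>0$. For $X\in\{A,B\}$, let $p^X$ be $0$ on $X$, $c$ on $i$, and $K$ elsewhere. At $p^X$, the best surplus of a set avoiding $i$ is $\hat g(X)$. Since $\hat g(B\cup\{i\})-c>\hat g(B)$, every set demanded at $p^B$ contains $i$. Since $\hat g(A\cup\{i\})-c<\hat g(A)$, no set demanded at $p^A$ contains $i$. As $p^B\le p^A$ and $p^B_i=p^A_i$, this contradicts $M^\natural$-concavity.\qed
\end{proof}

\section{Overview of the Algorithm}
\label{sec:overview}

From now on, except in the proof of Theorem~\ref{thm:main}, every $g_j$ is monotone and submodular. Fix a rational $\eps\in(0,1]$ and a time limit $T\ge T_0:=\max_{j\in J}f_j(M)$. For $i\in M$ and $j\in J$, let
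\[
  w_{ij}:=\min\{f_j(\{i\}),\,T\}.
\]
This is the time that job $j$ reserves on machine $i$ by bidding for it.

\medskip\noindent{\bf The Auction.}
Start with prices $p_i:=1$ for all $i\in M$ and sets $S_j:=\emptyset$ for all $j\in J$. While there is a job $j$ with $g_j(S_j)<1/T$, pick any such job and perform the following \emph{round}.
\begin{enumerate}
\item \emph{Choose} a machine $i\in M\setminus S_j$ that maximizes $g_j(i\mid S_j)/p_i$.
\item \emph{Bid:} multiply $p_i$ by $1+\eps w_{ij}/T$, record the new price as $b_{ij}:=p_i$, and add $i$ to $S_j$.
\item \emph{Expire:} for every job $k$ with $i\in S_k$ and $p_i\ge(1+\eps)b_{ik}$, remove $i$ from $S_k$.
\item \emph{Abort} if $p(M)>3m/\eps$.
\end{enumerate}
The auction \emph{succeeds} if the loop ends without aborting.

\medskip
Step~1 is well defined, because $g_j(M)\ge1/T$ implies $S_j\ne M$. Prices never decrease. We say that $j$ \emph{holds} the machines in $S_j$; a machine may be held by several jobs. The auction has the following properties, proved in Sections~\ref{sec:time}, \ref{sec:schedule}, and~\ref{sec:prices}, respectively.

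\begin{lemma}\label{lem:time}
The auction succeeds or aborts within $O(nm\,\eps^{-1}\log(3m/\eps))$ rounds, and it runs in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:schedule}
If the auction succeeds, then a schedule of makespan at most $2T$ can be constructed in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:prices}
If $T\ge(3+4\eps)L^*$, then the auction does not abort.
\end{lemma}

Trying increasing values of $T$ now gives the approximation guarantee.

\begin{theorem}\label{thm:submodular}
For monotone submodular processing speeds and any $\delta>0$, a schedule of makespan at most $(6+\delta)L^*$ can be computed deterministically in time polynomial in the input size and $1/\delta$.
\end{theorem}

\begin{proof}
Monotonicity gives $T_0\le L^*$, and assigning every job to $M$ gives $L^*\le nT_0$. Let $\eps:=1/\lceil22/\delta\rceil$. Run the auction from scratch for $T=T_0,\,(1+\eps)T_0,\,(1+\eps)^2T_0,\dots$ until it succeeds. By Lemmas~\ref{lem:time} and~\ref{lem:prices}, this happens for some $T\le(1+\eps)(3+4\eps)L^*$, and thus within $O(\eps^{-1}\log(2n))$ runs. Lemma~\ref{lem:schedule} yields a schedule of makespan at most $2T\le(6+22\eps)L^*\le(6+\delta)L^*$.\qed
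\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:closure}, we can apply Theorem~\ref{thm:submodular} to the speeds $\hat g_j$. Their optimal load is at most $L^*$, since $\hat g_j\ge g_j$. In the resulting schedule, replace each set $S_j$ by a subset $R_j$ with $g_j(R_j)=\hat g_j(S_j)>0$, and keep the starting times. This is a schedule for the speeds $g_j$ with makespan at most $(6+\delta)L^*$.\qed
\end{proof}

\section{Analysis of the Auction}
\label{sec:analysis}

\subsection{Running Time: Proof of Lemma~\ref{lem:time}}
\label{sec:time}

Job $j$ bids for machine $i$ again only after its previous bid for $i$ has expired. Successive values of $b_{ij}$ therefore grow by a factor of at least $1+\eps$. Except possibly in the last round, all bids lie in $[1,3m/\eps]$. Hence there are at most $1+nm\,(1+\log_{1+\eps}(3m/\eps))$ rounds. A round needs $O(n+m)$ oracle calls and arithmetic operations. Each price is a product of polynomially many factors $1+\eps w_{ij}/T$, so all numbers have polynomial encoding length.\qed

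\subsection{Constructing the Schedule: Proof of Lemma~\ref{lem:schedule}}
\label{sec:schedule}

Consider a machine $i$ that is held by some job at the end of the auction. Among the jobs holding $i$, call the one whose current bid is oldest the \emph{head} $h$ of $i$, and let $Q_i$ be the set of the others. Each job in $Q_i$ raised $p_i$ after the bid $b_{ih}$ was placed, and this bid has not expired. Thus
\[
  1+\frac{\eps}{T}\sum_{j\in Q_i}w_{ij}\;\le\;\prod_{j\in Q_i}\Big(1+\frac{\eps w_{ij}}{T}\Big)\;\le\;\frac{p_i}{b_{ih}}\;<\;1+\eps,
\]
so $\sum_{j\in Q_i}w_{ij}<T$. In particular, each $j\in Q_i$ has $w_{ij}<T$, which means that $w_{ij}=f_j(\{i\})$. We obtain
\begin{equation}\label{eq:queue}
  \sum_{j\in Q_i}f_j(\{i\})<T.
\end{equation}

Since the auction succeeded, every job has $S_j\neq\emptyset$ and $f_j(S_j)\le T$. If $j$ is the head of every machine in $S_j$, start it on $S_j$ at time $0$. These jobs use disjoint sets of machines and finish by time $T$. Any other job $j$ lies in $Q_i$ for some machine $i$; assign it to one such machine alone. Starting at time $T$, each machine processes these jobs one after another. By~\eqref{eq:queue}, it finishes by time $2T$.\qed

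\subsection{Bounding the Prices: Proof of Lemma~\ref{lem:prices}}
\label{sec:prices}

Let $T\ge(3+4\eps)L^*$, and let $(O_j)_{j\in J}$ be an assignment of load $L^*$. Consider the prices $p$ and the sets $S_j$ after Step~3 of any round. For $i\in S_j$, let $q_{ij}$ be the amount by which the current bid of $j$ for $i$ increased the price of $i$. We bound the sum of these increases from below for each machine, and from above for each job.

\begin{lemma}\label{lem:machine}
For every $i\in M$, we have $\displaystyle\sum_{j:\,i\in S_j}q_{ij}\ge\frac{\eps}{1+\eps}\,(p_i-1)$.
\end{lemma}

\begin{proof}
The bids for $i$ increase over time, so the unexpired bids are the most recent ones and the sum telescopes. If no bid for $i$ has expired, it equals $p_i-1$. Otherwise it equals $p_i-b$, where $b\le p_i/(1+\eps)$ is the highest expired bid. The bound holds in both cases.\qed
\end{proof}

\begin{lemma}\label{lem:job}
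For every $j\in J$, we have $\displaystyle\sum_{i\in S_j}q_{ij}\le\frac{2\eps}{T-L^*}\,f_j(O_j)\,p(O_j)$.
\end{lemma}

\begin{proof}
We may assume $S_j\ne\emptyset$. Fix $i\in S_j$. Let $S'$ be the set held by $j$, and $p'\le p$ the price vector, just before $j$ placed its current bid for $i$. Put $\Delta_i:=g_j(i\mid S')\ge0$. Monotonicity, submodularity, and the choice of $i$ in Step~1 give
\[
  g_j(O_j)-g_j(S')\;\le\sum_{i'\in O_j\setminus S'}g_j(i'\mid S')\;\le\;\frac{\Delta_i}{p'_i}\,p'(O_j)\;\le\;\frac{\Delta_i}{p'_i}\,p(O_j).
\]
Since $g_j(S')<1/T$ and $g_j(O_j)\ge1/L^*$, the left-hand side is at least $(1-L^*/T)\,g_j(O_j)$. Solving for $p'_i$ yields
\[
  q_{ij}\;=\;\frac{\eps w_{ij}}{T}\,p'_i\;\le\;w_{ij}\Delta_i\cdot\frac{\eps}{T-L^*}\,f_j(O_j)\,p(O_j).
\]

It remains to show that $\sum_{i\in S_j}w_{ij}\Delta_i\le2$. List $S_j$ as $i_1,\dots,i_r$ in the order of the current bids. When $j$ placed its current bid for $i_\ell$, it already held $i_1,\dots,i_{\ell-1}$. By submodularity, $\Delta_{i_\ell}\le g_j(i_\ell\mid\{i_1,\dots,i_{\ell-1}\})\le g_j(\{i_\ell\})$. Therefore
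\[
  \sum_{\ell<r}\Delta_{i_\ell}\;\le\;g_j(\{i_1,\dots,i_{r-1}\})\;<\;\frac1T .
\]
The last inequality follows from monotonicity, because $j$ held these machines and had speed below $1/T$ when it bid for $i_r$. As $w_{ij}\le T$, the first $r-1$ machines contribute at most $1$ to $\sum_{i\in S_j}w_{ij}\Delta_i$. The last machine contributes at most $f_j(\{i_r\})\,g_j(\{i_r\})=1$. (Here $g_j(\{i_r\})\ge\Delta_{i_r}>0$, because the left-hand side of the first display is positive.)\qed
\end{proof}

Because $(O_j)_{j\in J}$ has load $L^*$,
\[
  \sum_{j\in J}f_j(O_j)\,p(O_j)\;=\;\sum_{i\in M}p_i\sum_{j:\,i\in O_j}f_j(O_j)\;\le\;L^*\,p(M).
\]
Summing Lemma~\ref{lem:machine} over the machines and Lemma~\ref{lem:job} over the jobs, and using $T-L^*\ge(2+4\eps)L^*$, we get
\[
  \frac{\eps}{1+\eps}\,\big(p(M)-m\big)\;\le\;\sum_{j\in J}\sum_{i\in S_j}q_{ij}\;\le\;\frac{2\eps L^*}{T-L^*}\,p(M)\;\le\;\frac{\eps}{1+2\eps}\,p(M).
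\]
This rearranges to $\eps\,p(M)\le(1+2\eps)m\le3m$. Hence Step~4 never aborts, which proves Lemma~\ref{lem:prices}.\qed

\section{Conclusion}

We have shown that one greedy auction gives a $(6+\delta)$-approximation for generalized malleable scheduling under $M^\natural$-concave speeds. The matroid structure exploited in~\cite{FMP24} is not needed: the auction relies only on monotonicity and diminishing returns.

Two questions remain. First, the monotone closure of a general submodular function need not be submodular, so our proof does not cover all non-monotone submodular speeds. Second, for submodular speeds a schedule of makespan at most $\frac{2e}{e-1}L^*$ always exists~\cite{FMP25}. It would be interesting to know how close to this bound one can get in polynomial time.

\end{document}
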